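\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Asymptotics of the stress concentration]{A short proof of the asymptotics of the stress concentration between two rigid inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When two rigid inclusions in an elastic matrix are a small distance $\varepsilon$ apart, the stress concentrates between them. Li and Xu expressed the gradient of the displacement in this region through explicit functions and blow-up factors of the touching configuration. We give a short proof of their asymptotic formulas. It rests on an orthogonal projection, a weighted energy identity, and a change of variables that closes the gap and identifies the blow-up factors up to $O(\varepsilon)$. The result is one formula with a bounded remainder, valid in every dimension, for every order of convexity, and without symmetry. It yields the three-dimensional theorem of Li and Xu for $2$-convex inclusions as stated. Their other formulas need corrections for general boundary profiles. We prove the corrected formulas and show by examples that corrections are necessary.
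\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gradient of solutions to the Lam\'e system between two nearly touching inclusions. The question comes from the analysis of damage in fiber composites by Babu\v{s}ka et al.\ \cite{ba}. For inclusions of finite stiffness, the gradient is bounded independently of their distance $\varepsilon$. This was proved by Li and Vogelius \cite{lv} for equations and by Li and Nirenberg \cite{ln} for systems. For infinite contrast the bound fails. The scalar theory goes back to Keller \cite{keller} and is surveyed in \cite{dy}. There the strength of the singularity is governed by a flux in the touching configuration; see Gorb and Novikov \cite{gn}, and Kang, Lee, and Yun \cite{kly}.

For rigid elastic inclusions, Bao, Li, and Li \cite{bll1,bll2} used the energy iteration of \cite{llby} to obtain the upper bounds $\varepsilon^{-1/2}$ in dimension two and $(\varepsilon|\log\varepsilon|)^{-1}$ in dimension three. Li \cite{l} introduced blow-up factors and proved lower bounds. Kang and Yu \cite{ky1} described the planar singularity by means of nuclei of strain. Li and Xu \cite{lx} then gave asymptotic formulas for $m$-convex inclusions in dimensions two and three. Miao and Zhao \cite{mz} and Zhao and Hao \cite{zh} extended the analysis to all dimensions, assuming no symmetry except evenness of the gap width in each variable.

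The proofs in \cite{lx,mz,zh} split the solution into $d(d+1)+1$ solutions of Dirichlet problems. These are estimated by iteration and compared with their limits at $\varepsilon=0$, some of which have infinite energy. The free constants are then found by Cramer's rule. We replace this scheme by three steps.
\begin{enumerate}
\item An orthogonal projection removes the common motion of the inclusions. Their relative motion $c$ solves one linear system, whose matrix $A$ is explicit up to $O(1)$.
\item We pull back the solution of the touching problem by a map that closes the gap, and use it as a test function. This gives $Ac=b^*+O(\varepsilon)$, where $b^*$ is the vector of blow-up factors. Such an error changes the gradient only by $O(1)$.
\item The pointwise bounds in the gap come from a single weighted test function.
\end{enumerate}
The proof uses no iteration, no maximum principle, and no convergence of auxiliary solutions. From elliptic theory it takes only the Schauder and $H^2$ estimates.

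The explicit functions in our formulas are those of \cite{lx}, and the blow-up factors are those of \cite{l}. Estimates like the one in step (3) are known from \cite{llby,bll1}; the identity by which we prove it is Agmon's \cite{ag}. Comparing a minimizer with an explicit field in the gap is a familiar variational device \cite{hk,ky2}, and step (2) adapts the classical method of inner variations to a map that degenerates at the contact. We have not found step (2) in earlier work on this problem.

The main results of \cite{lx} are its Theorems 3.2, 3.5, 3.8, and 3.11. We obtain Theorem 3.5 as stated. We obtain Theorem 3.2 with relative error $\varepsilon^{\gamma/2}$ for $C^{2,\gamma}$ inclusions. This is sharp: the smaller error printed there holds for slightly smoother inclusions, but is false in general. Theorems 3.8 and 3.11, on $m$-convex inclusions, also need corrections. Remarks \ref{rem2} and \ref{remm} give the exact comparison. All these references are to the arXiv version of \cite{lx}. We have not seen the later version cited in \cite{lz}.

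In Section \ref{sec2} we formulate the problem and state two preliminary estimates. Section \ref{sec3} contains the main results and two examples. The two main ingredients are proved in Section \ref{sec4}, the theorems in Section \ref{sec5}, and the examples in Section \ref{sec6}. The weighted estimate is proved in the Appendix.

\section{Problem formulation, decomposition and preliminary results}\label{sec2}

\subsection{Problem formulation}
Write $x=(x',x_d)\in\R^d$, $d\ge2$. Let $D$ be a bounded open set with $C^2$ boundary. Let $D_1^*\subset\{x_d>0\}$ and $D_2^*\subset\{x_d<0\}$ be convex open sets with closures in $D$ and $C^{2,\gamma}$ boundaries, $0<\gamma<1$. Near the origin these boundaries are graphs $x_d=h_i(x')$, $|x'|<4R$, with
\begin{equation}\label{h}
h_i(x')=(-1)^{i+1}\frac\kappa2|x'|^m+O(|x'|^{m+\tau}),\qquad m\ge2,\quad\kappa,\tau>0.
\end{equation}
The hypothesis of \cite{lx} is the case $\tau=\gamma$ for $m=2$, and $\tau=1$ for $m\ge3$. For small $\varepsilon>0$ set
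\[
D_1=D_1^*+\tfrac\varepsilon2e_d,\qquad D_2=D_2^*-\tfrac\varepsilon2e_d,\qquad\Omega=D\setminus\overline{D_1\cup D_2}.
\]
A star marks the corresponding object at $\varepsilon=0$.

Let $\mu>0$ and $d\lambda+2\mu>0$, so that $\lambda+\mu>0$. With $(\nabla v)_{ij}=\partial_jv^i$, put
\[
\bC B=\lambda(\operatorname{tr}B)I+\mu(B+B^{\mathrm T}),\quad
\cL v=\nabla\cdot(\bC\nabla v),\quad
E(v,w)=\int_D\bC\nabla v:\nabla w.
\]
The traction on $\partial D_i$ is $\partial_\nu v=(\bC\nabla v)\nu$, taken from the side of $\Omega$, where $\nu$ is the outer normal of $D_i$. The space $\Psi$ of rigid displacements has dimension $N=d(d+1)/2$. Its basis $\psi_1,\dots,\psi_N$ consists of $e_1,\dots,e_d$, followed by the fields $x_je_k-x_ke_j$, $j<k$, in lexicographic order. Note that $\bC\nabla\psi=0$ for $\psi\in\Psi$.

Given $\varphi\in H^{1/2}(\partial D;\R^d)$, let $u\in H^1(D;\R^d)$ solve
\begin{equation}\label{main}
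\begin{cases}
\cL u=0&\text{in }\Omega,\\
u|_{D_i}\in\Psi,\quad\int_{\partial D_i}\partial_\nu u\cdot\psi=0&\text{for }i=1,2,\ \psi\in\Psi,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
In weak form, $E(u,v)=0$ for all $v$ in
\[
H=\{v\in H_0^1(D;\R^d):\ v_{D_i}:=v|_{D_i}\in\Psi,\ i=1,2\}.
\]

Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend on the geometry and on $\lambda,\mu$, but not on $\varepsilon$ or $\varphi$. Unmarked norms are $L^2$ norms. In particular, $\|\varphi\|=\|\varphi\|_{L^2(\partial D)}\le C\|\varphi\|_{C^0(\partial D)}$. Integration by parts and Poincar\'e's inequality give, for $v\in H$,
\begin{equation}\label{korn}
\begin{gathered}
E(v,v)=\mu\|\nabla v\|^2+(\lambda+\mu)\|\nabla\cdot v\|^2\ge\mu\|\nabla v\|^2,\\
|v_{D_1}|+|v_{D_2}|\le C\|v\|_{H^1(D)}\le C\|\nabla v\|,
\end{gathered}
\end{equation}
where $|\cdot|$ is any fixed norm on $\Psi$.

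\subsection{Decomposition}
Let $[v]=v_{D_1}-v_{D_2}\in\Psi$ be the relative motion of the inclusions, and let $H_0=\{v\in H:[v]=0\}$. Define $z_\alpha\in H$ by
\begin{equation}\label{z}
[z_\alpha]=\psi_\alpha,\qquad E(z_\alpha,v)=0\quad\text{for all }v\in H_0,
\end{equation}
and set $A_{\alpha\beta}=E(z_\alpha,z_\beta)$. Thus $z_\alpha$ is obtained from any element of $H$ with relative motion $\psi_\alpha$ by subtracting its $E$-orthogonal projection onto $H_0$. By \eqref{korn}, $A\ge I/C$. If $v\in H$ and $[v]=\sum c_\alpha\psi_\alpha$, then $v-\sum c_\alpha z_\alpha\in H_0$, so
\begin{equation}\label{Ac}
E(v,z_\beta)=(Ac)_\beta.
\end{equation}

\subsection{The narrow region and the auxiliary functions}
Set
\[
\delta(x')=\varepsilon+h_1(x')-h_2(x'),\qquad
\Omega_r=\{|x'|<r,\ -\tfrac\varepsilon2+h_2<x_d<\tfrac\varepsilon2+h_1\}.
\]
We take $R<1/4$ so small that, for $|x'|\le2R$,
\begin{equation}\label{theta}
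\delta\asymp\delta_0:=\varepsilon+\kappa|x'|^m,\qquad
|\nabla\delta|\le\theta:=\frac1{d+2}\sqrt{\frac{\mu}{\lambda+2\mu}},
\end{equation}
and that a fixed open set $V\Subset D$ contains $\overline{D_1^*\cup D_2^*\cup\Omega_{2R}^*}$. Decreasing $R$ loses nothing. In the discarded part of the gap, both sides of our asymptotic formulas are $O(1)\|\varphi\|$, by the energy bound \eqref{bounds} and Schauder estimates.

Let $K=\operatorname{diag}(\mu,\dots,\mu,\lambda+2\mu)$ and $f(t)=t(t-1)/2$. In $\Omega_{2R}$ define
\begin{equation}\label{aux}
\begin{gathered}
\bar u=\frac{x_d+\varepsilon/2-h_2}{\delta},\qquad
u_1^\alpha=\bar u\,\psi_\alpha+f(\bar u)\,q_\alpha,\\
q_\alpha=(\lambda+\mu)K^{-1}\big(a_d\nabla\delta+(a\cdot\nabla\delta)e_d\big),\qquad a=\psi_\alpha(0).
\end{gathered}
\end{equation}
These are the functions $u_1^\alpha$ of \cite{lx}; note that $q_\alpha=0$ for $\alpha>d$. Put $u_1^\alpha=\psi_\alpha$ in $D_1$, and $u_1^\alpha=0$ in $D_2$ and outside $V$. The values thus prescribed on the boundary of the remaining region are uniformly Lipschitz. Hence $u_1^\alpha$ extends to an element of $H$ with $|\nabla u_1^\alpha|\le C$ outside $\Omega_R$.

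\subsection{Two preliminary estimates}
For $|y'|<R$ let $Q(y')=\{x\in\Omega_{2R}:|x'-y'|<\delta(y')\}$, and let $[\,\cdot\,]_{\gamma;Q}$ denote the H\"older seminorm on $Q$. Equations in $\Omega_{2R}$ are tested against $H^1(\R^d)$ functions that vanish outside $\Omega_{2R}$.

\begin{theorem}\label{gap}
Let $\varepsilon\ge0$ be small. Suppose that $w\in H^1(\Omega_{2R};\R^d)$ vanishes on the top and bottom of $\Omega_{2R}$, and that $\cL w=F_0+\nabla\cdot F$, where
\begin{equation}\label{F}
\delta|F_0|+|F|\le M\ \text{ in }\Omega_{2R},\qquad
\delta(y')^\gamma[F]_{\gamma;Q(y')}\le M\ \text{ for }|y'|<R.
\end{equation}
Then $|\nabla w|\le C\big(M+\delta\,\|\nabla w\|_{L^2(\Omega_{2R})}\big)$ in $\Omega_R$.
\end{theorem}

\begin{prop}\label{propA}
We have $\|\nabla(z_\alpha-u_1^\alpha)\|\le C$ and $A=G+O(1)$, where
\[
G_{\alpha\beta}=\int_{|x'|<R}\frac{K\psi_\alpha(x',0)\cdot\psi_\beta(x',0)}{\delta(x')}\,dx'.
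\]
\end{prop}

\section{Main results}\label{sec3}

Let $u^*$ minimize $E(v,v)$ among all $v\in H^1(D;\R^d)$ that equal $\varphi$ on $\partial D$ and coincide with a single rigid displacement on $D_1^*\cup D_2^*$. Then $\cL u^*=0$ in $\Omega^*$. As we check in Section \ref{sec4}, its traction on $\partial D_i^*$ is bounded by $C\|\varphi\|$, and
\begin{equation}\label{balance}
\int_{\partial D_1^*}\partial_\nu u^*\cdot\psi+\int_{\partial D_2^*}\partial_\nu u^*\cdot\psi=0,\qquad\psi\in\Psi.
\end{equation}
So $u^*$ solves the touching problem of \cite{l,lx}. The \emph{blow-up factors}, denoted $b_1^{*\alpha}[\varphi]$ in \cite{lx}, are
\[
b^*_\alpha=b^*_\alpha[\varphi]=\int_{\partial D_1^*}\partial_\nu u^*\cdot\psi_\alpha,\qquad\alpha=1,\dots,N.
\]

\begin{prop}\label{propb}
If $[u]=\sum c_\alpha\psi_\alpha$, then $Ac=b^*+O(\varepsilon)\|\varphi\|$.
\end{prop}

\begin{theorem}\label{general}
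Let $d\ge2$ and $m\ge2$, and let $u$ solve \eqref{main}. For small $\varepsilon>0$,
\begin{equation}\label{formula}
\nabla u=\sum_{\alpha=1}^N(A^{-1}b^*)_\alpha\nabla u_1^\alpha+O(1)\|\varphi\|\qquad\text{in }\Omega_R.
\end{equation}
\end{theorem}

The next two theorems follow by evaluating $G$. We use the symmetry conditions of \cite{lx}:
\begin{itemize}
\item[$({\rm S}_1)$] $D$ and $D_1\cup D_2$ are invariant under each reflection $x_j\mapsto-x_j$;
\item[$({\rm S}_2)$] $d=2$, $\varphi^1$ is odd in $x_2$, and $\varphi^2$ is even in $x_2$;
\item[$({\rm S}_3)$] $d=3$ and $\varphi(-x)=-\varphi(x)$.
\end{itemize}
Define
\[
(\mu_1,\dots,\mu_N)=
\begin{cases}
(\mu,\ \lambda+2\mu,\ \lambda+2\mu),&d=2,\\
\big(\mu,\ \mu,\ \lambda+2\mu,\ \mu,\ \frac{\lambda+2\mu}2,\ \frac{\lambda+2\mu}2\big),&d=3.
\end{cases}
\]
Each factor $1+O(\cdot)$ below is a scalar independent of $x$ and $\varphi$.

\subsection{For the $2$-convex inclusions}

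\begin{theorem}\label{thm2}
Let $m=2$ and $0<\tau<1$, and assume $({\rm S}_1)$. For small $\varepsilon>0$ the following hold in $\Omega_R$.

(i) If $d=2$ and $\varphi$ satisfies $({\rm S}_2)$, then
\[
\nabla u=\frac{\sqrt{\kappa\varepsilon}}{\pi}\sum_{\alpha=1}^2\frac{b^*_\alpha}{\mu_\alpha}\big(1+O(\varepsilon^{\tau/2})\big)\nabla u_1^\alpha+O(1)\|\varphi\|.
\]

(ii) If $d=3$ and $\varphi$ satisfies $({\rm S}_3)$, then
\[
\nabla u=\frac{\kappa}{\pi|\log\varepsilon|}\sum_{\alpha=1}^3\frac{b^*_\alpha}{\mu_\alpha}\big(1+O(|\log\varepsilon|^{-1})\big)\nabla u_1^\alpha+O(1)\|\varphi\|.
\]
\end{theorem}

\begin{remark}\label{rem2}
Part (ii) is \cite[Theorem 3.5]{lx}. Part (i) is \cite[Theorem 3.2]{lx}, except that the relative error is printed there as $O(\varepsilon^{(\gamma+3)/8})$. We recover that error whenever $\tau\ge(\gamma+3)/4$, in particular for $C^{2,1}$ inclusions. Under the sole assumption $\tau=\gamma$ it is false, by Example \ref{ex1}.
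\end{remark}

\subsection{For the $m$-convex inclusions, $m\ge3$}
Let $d=2,3$, $\omega_2=2$, and $\omega_3=2\pi$. Put $p_\alpha=d-1$ for $\alpha\le d$ and $p_\alpha=d+1$ for $\alpha>d$. Define
\[
\Lambda_p=\begin{cases}\varepsilon^{p/m-1},&p<m,\\|\log\varepsilon|,&p=m,\\1,&p>m,\end{cases}
\qquad
I_p=\begin{cases}\displaystyle\int_0^\infty\frac{t^{p-1}}{1+t^m}\,dt,&p<m,\\[2mm]1/m,&p=m,\end{cases}
\]
and, when $p_\alpha\le m$,
\[
g_\alpha=\mu_\alpha\,\omega_d\,\kappa^{-p_\alpha/m}I_{p_\alpha}\Lambda_{p_\alpha},\qquad
r_\alpha=\Lambda_{p_\alpha+\tau}/\Lambda_{p_\alpha}.
\]

\begin{theorem}\label{thmm}
Let $d=2,3$ and $m\ge3$. For small $\varepsilon>0$ the following hold in $\Omega_R$.

(i) Assume $({\rm S}_1)$, and also $({\rm S}_3)$ if $m<d+1$. Then
\begin{equation}\label{diag}
\nabla u=\sum_{\alpha:\,p_\alpha\le m}\frac{b^*_\alpha}{g_\alpha}\big(1+O(r_\alpha)\big)\nabla u_1^\alpha+O(1)\|\varphi\|.
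\end{equation}

(ii) Let $m\ge d+1$ and $\rho=1/\Lambda_{d+1}$. Without any symmetry,
\[
\nabla u=\sum_{\alpha=1}^N\hat c_\alpha\nabla u_1^\alpha+O(1)\|\varphi\|,\qquad
\hat c=G^{-1}\big(b^*+O(\rho)\|\varphi\|\big).
\]
If $\delta=\delta_0$, then $\hat c_\alpha=(b^*_\alpha+O(\rho)\|\varphi\|)/g_\alpha$. If moreover $m\ge2d+1$, the formula for $\nabla u$ holds with $b^*_\alpha/g_\alpha$ in place of $\hat c_\alpha$.
\end{theorem}

\begin{remark}\label{remm}
For the profile $h_1=-h_2=\frac\kappa2|x'|^m$, where $\tau$ is arbitrary, this gives \cite[Theorems 3.8 and 3.11]{lx} with their error rates. Two details differ. In (ii) we have $b^*_\alpha+O(\rho)$ in place of $b^*_\alpha(1+O(\rho))$, which is the same for fixed data with $b^*_\alpha\ne0$. Also, our coefficients for $\alpha=5,6$ are twice those printed in \cite[Theorem 3.11]{lx}; they agree with \cite[Proposition 6.3]{lx}. For general profiles with $\tau=1$ those two theorems fail as printed, by the examples below. Error terms that depend on $\tau$ already appear in \cite{zh}.
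\end{remark}

\subsection{Two examples}
In both examples $D$ is a ball centered at the origin.

\begin{example}\label{ex1}
Assume $({\rm S}_1)$ and $h_1=-h_2=\frac12(|x'|^m+|x'|^{m+\tau})$. If $p_\alpha+\tau\le m$, then $g_\alpha/A_{\alpha\alpha}-1\asymp r_\alpha$, so the relative error in the coefficient of $\nabla u_1^\alpha$ is attained. In particular, for $d=m=2$ and $\tau=\gamma$ there is a smooth $\varphi$ satisfying $({\rm S}_2)$ such that
\[
\partial_2u^1(0)-\frac{b_1^*}{\pi\mu\sqrt\varepsilon}\asymp\varepsilon^{(\gamma-1)/2}.
\]
By \cite[Theorem 3.2]{lx} this difference would be $O(\varepsilon^{(\gamma-1)/8})$.
\end{example}

\begin{example}\label{ex2}
Let $d=2$, $m\ge3$, and $h_1=-h_2=\frac12|x_1|^m(1+x_1)$. There is a smooth $\varphi$ with $b^*=(0,0,1)$, and for it $\partial_2u^2(0)\asymp\varepsilon^{-1/m}$. By \cite[Theorem 3.8]{lx}, $\nabla u(0)$ would be bounded. So the off-diagonal entries of $G$ cannot be omitted.
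\end{example}

\section{Proof of Proposition \ref{propA} and Proposition \ref{propb}}\label{sec4}

\subsection{Auxiliary estimates for $u_1^\alpha$}
Convexity allows us to differentiate \eqref{h}. Let $h$ be $h_1$ or $-h_2$, let $P=\frac\kappa2|x'|^m$, and let $t=|x'|^{1+\tau/2}$. For every unit vector $e\in\R^{d-1}$,
\[
\nabla h(x')\cdot e\le\frac{h(x'+te)-h(x')}t\le\nabla P(x')\cdot e+C|x'|^{m-1+\tau/2}.
\]
Hence $|\nabla h-\nabla P|\le C|x'|^{m-1+\tau/2}$. For $|x'|<2R$ this gives
\begin{equation}\label{dh}
|\nabla h_i|^2+|x'||\nabla h_i|\le C\delta,\qquad
|\nabla(h_1+h_2)|\le C|x'|^{\tau/2-1}\delta.
\end{equation}
In $\Omega_{2R}$ we therefore have $|x_d|\le\delta$, $|q_\alpha|\le C\delta^{1/2}$, $\|\nabla q_\alpha\|_{C^\gamma}\le C$, and
\begin{equation}\label{du}
\begin{aligned}
\nabla\bar u&=\frac{e_d-\bar u\nabla h_1-(1-\bar u)\nabla h_2}{\delta}=\frac{e_d}\delta+O(\delta^{-1/2}),\\
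\nabla^2\bar u&=-\frac{e_d\otimes\nabla\delta+\nabla\delta\otimes e_d}{\delta^2}+O(\delta^{-1}).
\end{aligned}
\end{equation}
We also use the identity $\bC(a\otimes e_d)e_d=Ka$ for $a\in\R^d$.

\begin{lemma}\label{res}
In $\Omega_{2R}$ we have $\cL u_1^\alpha=F_0+\nabla\cdot F$, where \eqref{F} holds with $M=C$. Moreover,
\begin{equation}\label{weakres}
|E(u_1^\alpha,v)|\le C\|\nabla v\|\qquad\text{for all }v\in H_0.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $\alpha$ from $\psi_\alpha$ and $q_\alpha$. Since $|\psi-\psi(0)||\nabla\delta|\le C\delta$, \eqref{du} and the definition of $q$ give
\[
\cL(\bar u\psi)=\mu(\Delta\bar u)\psi+(\lambda+\mu)(\nabla^2\bar u)\psi+O(|\nabla\bar u|)=-\delta^{-2}Kq+O(\delta^{-1}).
\]
Next, $\bC\nabla(f(\bar u)q)=f'(\bar u)\,\bC(q\otimes\nabla\bar u)+F$, where $F=f(\bar u)\,\bC\nabla q$. As $f''=1$, the first term has divergence
\[
\bC(q\otimes\nabla\bar u)\nabla\bar u+O\big(|\nabla q||\nabla\bar u|+|q||\nabla^2\bar u|\big)=\delta^{-2}Kq+O(\delta^{-1}).
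\]
The terms $\pm\delta^{-2}Kq$ cancel. The field $F$ satisfies \eqref{F} because $\|\nabla q\|_{C^\gamma}\le C$ and $|\nabla\bar u|\le C/\delta$.

Poincar\'e's inequality on vertical segments gives
\begin{equation}\label{poinc}
\|w/\delta\|_{L^2(\Omega_{2R})}\le\|\partial_dw\|_{L^2(\Omega_{2R})}
\end{equation}
whenever $w$ vanishes on the bottom of $\Omega_{2R}$. For $v\in H_0$, the function $v-v_{D_2}$ vanishes on both inclusions. By a fixed cutoff in $x'$, write it as $w_1+w_2$, where $w_1$ vanishes outside $\Omega_{2R}$, $w_2$ vanishes in $\Omega_R$, and $\|\nabla w_j\|\le C\|\nabla v\|$. The first assertion and \eqref{poinc} bound $E(u_1^\alpha,w_1)$. The estimate $|\nabla u_1^\alpha|\le C$ outside $\Omega_R$ bounds $E(u_1^\alpha,w_2)$.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}
The function $v_\alpha=u_1^\alpha-z_\alpha$ is the projection of $u_1^\alpha$ onto $H_0$. Thus $E(v_\alpha,v_\alpha)=E(u_1^\alpha,v_\alpha)$, and \eqref{weakres} gives $\|\nabla v_\alpha\|\le C$. By orthogonality,
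\[
A_{\alpha\beta}=E(u_1^\alpha,u_1^\beta)-E(v_\alpha,v_\beta)=\int_{\Omega_R}\bC\nabla u_1^\alpha:\nabla u_1^\beta+O(1).
\]
Write $\psi_\alpha^0=\psi_\alpha(x',0)$. By \eqref{du},
\begin{equation}\label{grad}
\begin{gathered}
\nabla u_1^\alpha=\delta^{-1}\big(\psi_\alpha^0\otimes e_d+B_\alpha\big),\\
B_\alpha=f'(\bar u)\,q_\alpha\otimes e_d-\psi_\alpha^0\otimes\big(\bar u\nabla h_1+(1-\bar u)\nabla h_2\big)+O(\delta).
\end{gathered}
\end{equation}
Here $|B_\alpha|^2\le C\delta$. Since $\int_0^1f'=0$, the mean of $B_\alpha$ over a vertical segment is $-\frac12\psi_\alpha^0\otimes\nabla(h_1+h_2)+O(\delta)$. Integrating over this segment and using \eqref{dh}, we get
\[
\int\bC\nabla u_1^\alpha:\nabla u_1^\beta\,dx_d=\frac{K\psi_\alpha^0\cdot\psi_\beta^0}{\delta}+O\big(1+|x'|^{\tau/2-1}\big).
\]
The error is integrable over $|x'|<R$. \qed

\subsection{Proof of Proposition \ref{propb}}
By linearity we may assume $\|\varphi\|=1$.

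\smallskip
{\bf Step 1. Replacing the boundary data by a body force.}
Let $\Phi_0$ solve $\cL\Phi_0=0$ in all of $D$, with $\Phi_0=\varphi$ on $\partial D$. The solution $Y\in H_0^1(D)$ of $\cL Y=\Phi_0$ satisfies $\|Y\|_{H^2(D)}\le C\|\Phi_0\|$, since $\partial D$ is $C^2$ \cite{adn}. Hence $\|\Phi_0\|^2=\int_{\partial D}\varphi\cdot\partial_\nu Y\le C\|\Phi_0\|$.

Fix $\chi\in C_c^\infty(D)$ with $\chi=1$ near $\overline V$, and put $\Phi=(1-\chi)\Phi_0$ and $k=\cL\Phi$. Then $k$ is supported in $\operatorname{supp}\nabla\chi$, and $\|k\|\le C$ by interior estimates. The function $\tilde u=u-\Phi\in H$ equals $u$ in $V$ and satisfies
\begin{equation}\label{weak}
E(\tilde u,v)=\int_Dk\cdot v,\qquad v\in H.
\end{equation}
The same identity holds for $\tilde u^*=u^*-\Phi$ and $v\in H_0^*$. Testing with the solutions themselves and using \eqref{korn}, we obtain
\begin{equation}\label{bounds}
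\|\nabla\tilde u\|+\|\nabla\tilde u^*\|+|u_{D_1}|+|u_{D_2}|+|\psi^*|\le C,
\end{equation}
where $\psi^*\in\Psi$ is the value of $u^*$ on the inclusions. By \eqref{Ac} and \eqref{weak}, $(Ac)_\beta=\int_Dk\cdot z_\beta$. It remains to show that
\begin{equation}\label{goal}
\int_Dk\cdot z_\beta=b_\beta^*+O(\varepsilon).
\end{equation}

\smallskip
{\bf Step 2. The touching solution.}
The function $w^*=\tilde u^*-\psi^*$ vanishes on $D_1^*\cup D_2^*$. Theorem \ref{gap}, with $\varepsilon=0$ and $M=0$, gives
\begin{equation}\label{decay}
|\nabla w^*|\le C\delta^*\quad\text{in }\Omega_R^*,\qquad\delta^*=h_1-h_2.
\end{equation}
Together with Schauder estimates away from the origin, this shows that $|\partial_\nu u^*|\le C$ on $\partial D_i^*$. Now let $v$ be $H^1$ in $\Omega^*$ away from the origin, bounded near the origin, and zero on $\partial D$, with $|\nabla w^*||\nabla v|$ integrable. Integrate by parts in $\Omega^*\setminus\Omega_r^*$ and let $r\to0$. The term on $|x'|=r$ disappears by \eqref{decay}, so
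\begin{equation}\label{green}
\int_{\Omega^*}\bC\nabla w^*:\nabla v=\int_{\Omega^*}k\cdot v-\sum_{i=1}^2\int_{\partial D_i^*}\partial_\nu u^*\cdot v.
\end{equation}
Taking $v=\chi\psi\in H_0^*$ proves \eqref{balance}.

\smallskip
{\bf Step 3. Closing the gap.}
Choose a Lipschitz function $\xi$ that equals $\frac12$ in $D_1$, $-\frac12$ in $D_2$, $\bar u-\frac12$ in $\Omega_{2R}$, and $0$ outside $V$, with $|\nabla\xi|\le C$ outside $\Omega_R$. Set
\[
\Pi(x)=x-\varepsilon\xi(x)e_d,\qquad J=\nabla\Pi=I-\varepsilon\,e_d\otimes\nabla\xi.
\]
The map $\Pi$ translates $D_i$ onto $D_i^*$, and $\Pi(x)=(x',h_2+\bar u\,\delta^*)$ in $\Omega_{2R}$. It preserves vertical lines, with derivative $\det J=1-\varepsilon\partial_d\xi$ along them. This derivative equals $\delta^*/\delta$ in $\Omega_R$ and is at least $1/2$ elsewhere. So $\Pi$ collapses the shortest segment between the inclusions to the origin, and is injective and locally bi-Lipschitz off that segment. The adjugate of $J$ is
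\[
\hat J=(\det J)J^{-1}=(1-\varepsilon\partial_d\xi)I+\varepsilon\,e_d\otimes\nabla\xi.
\]
Thus, although $J^{-1}$ is unbounded,
\begin{equation}\label{J}
|J-I|+|\hat J-I|\le C\varepsilon|\nabla\xi|.
\end{equation}

Write $z=z_\beta$ and $X=(\nabla w^*)\circ\Pi$. We claim that
\begin{equation}\label{L1}
\int_\Omega|X||\nabla\xi||\nabla z|\le C.
\end{equation}
In $\Omega_R$ we have $|X||\nabla\xi|\le C\delta^*/\delta\le C$ by \eqref{decay}. Also $\int_{\Omega_R}|\nabla z|\le C$, by Proposition \ref{propA} and the bound $|\nabla u_1^\beta|\le C/\delta$. Outside $\Omega_R$, $\nabla\xi$ is bounded, and $X$ and $\nabla z$ are bounded in $L^2$. This proves \eqref{L1}.

Since $w^*$ is Lipschitz near the origin, $w^*\circ\Pi+\psi^*$ belongs to $H^1(D)$. It equals $\psi^*$ on both inclusions and vanishes on $\partial D$, so it lies in $H_0$. Let $z^*=z\circ\Pi^{-1}$ in $\Omega^*$. From \eqref{z} and a change of variables, respectively,
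\[
0=\int_\Omega\bC(XJ):\nabla z,\qquad
\int_{\Omega^*}\bC\nabla w^*:\nabla z^*=\int_\Omega\bC X:(\nabla z\,\hat J).
\]
By \eqref{J} and \eqref{L1}, the two right-hand sides differ by $O(\varepsilon)$.

For fixed $\varepsilon$, $z$ is bounded in $\Omega_R$ by Schauder estimates, so \eqref{green} applies to $v=z^*$. On the support of $k$ we have $z^*=z$. On $\partial D_i^*$ we have $z^*=z_{D_i}(\,\cdot\pm\frac\varepsilon2e_d)=z_{D_i}+O(\varepsilon)$, because $|z_{D_i}|\le C$ by Proposition \ref{propA} and \eqref{korn}. Therefore
\[
\int_Dk\cdot z=\sum_{i=1}^2\int_{\partial D_i^*}\partial_\nu u^*\cdot z_{D_i}+O(\varepsilon)
=\int_{\partial D_1^*}\partial_\nu u^*\cdot[z]+O(\varepsilon),
\]
where the last step uses \eqref{balance}. As $[z]=\psi_\beta$, this is \eqref{goal}. \qed

\section{The proof of Theorems \ref{general}, \ref{thm2} and \ref{thmm}}\label{sec5}

We keep the normalization $\|\varphi\|=1$.

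\subsection{Proof of Theorem \ref{general}}
Let $[u]=\sum c_\alpha\psi_\alpha$ and $U=\sum c_\alpha u_1^\alpha$. By \eqref{bounds}, $|c|\le C$. The function $v=\tilde u-U$ lies in $H_0$, so \eqref{weak} and \eqref{weakres} give
\[
\mu\|\nabla v\|^2\le\int_Dk\cdot v-E(U,v)\le C\|\nabla v\|.
\]
Now $w=v-u_{D_2}$ vanishes on both inclusions, $\|\nabla w\|\le C$, and $\cL w=-\cL U$ in $\Omega_{2R}$. Lemma \ref{res} and Theorem \ref{gap} show that $\nabla u=\nabla U+O(1)$ in $\Omega_R$. Since $A\ge I/C$, Proposition \ref{propb} gives $c=A^{-1}b^*+O(\varepsilon)$. As $\varepsilon|\nabla u_1^\alpha|\le C$, formula \eqref{formula} follows. \qed

\subsection{Proof of Theorem \ref{thm2} and Theorem \ref{thmm}}

{\bf Step 1. Symmetry.}
Assume $({\rm S}_1)$. For $T=\operatorname{diag}(t_1,\dots,t_d)$ with $t_j=\pm1$, put $v^T(x)=Tv(Tx)$. This operation preserves $E$, $H$, and $H_0$, and $[v^T]=t_d[v]^T$. Also $\psi_\alpha^T=\sigma_\alpha\psi_\alpha$, where $\sigma_\alpha=t_j$ for $e_j$ and $\sigma_\alpha=t_jt_k$ for $x_je_k-x_ke_j$. Uniqueness in \eqref{z} gives $z_\alpha^T=t_d\sigma_\alpha z_\alpha$, and hence $A_{\alpha\beta}=\sigma_\alpha\sigma_\beta A_{\alpha\beta}$. For $\alpha\ne\beta$ some $T$ has $\sigma_\alpha\sigma_\beta=-1$. So $A$ is diagonal.

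The touching solution with data $\varphi^T$ is $(u^*)^T$. Changing variables, and using \eqref{balance} if $t_d=-1$, we find
\begin{equation}\label{bT}
b_\alpha^*[\varphi^T]=t_d\sigma_\alpha b_\alpha^*[\varphi].
\end{equation}
Condition $({\rm S}_2)$ says that $\varphi=-\varphi^T$ for $T=\operatorname{diag}(1,-1)$, and $({\rm S}_3)$ says that $\varphi=\varphi^{T}$ for $T=-I$. Either one forces $b_\alpha^*=0$ for $\alpha>d$.

\smallskip
{\bf Step 2. The integrals.}
Let $G^0$ be the matrix $G$ with $\delta$ replaced by $\delta_0$. It is diagonal by parity, and
\[
G^0_{\alpha\alpha}=\mu_\alpha\omega_d\int_0^R\frac{t^{p_\alpha-1}}{\varepsilon+\kappa t^m}\,dt=g_\alpha+O(1)\qquad\text{if }p_\alpha\le m.
\]
By \eqref{h}, $|\delta^{-1}-\delta_0^{-1}|\le C|x'|^\tau/\delta_0$, so $|G_{\alpha\alpha}-G^0_{\alpha\alpha}|\le C\Lambda_{p_\alpha+\tau}$. Proposition \ref{propA} now gives $A_{\alpha\alpha}=g_\alpha(1+O(r_\alpha))$, where $r_\alpha\to0$.

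Inserting this and Step 1 into \eqref{formula} proves \eqref{diag}, under the hypotheses of Theorem \ref{thmm}(i) and also under those of Theorem \ref{thm2}. For $m=2$, $0<\tau<1$, and $\alpha\le d$, we have
\[
g_\alpha=\frac{\pi\mu_\alpha}{\sqrt{\kappa\varepsilon}},\quad r_\alpha=\varepsilon^{\tau/2}\quad(d=2);\qquad
g_\alpha=\frac{\pi\mu_\alpha|\log\varepsilon|}{\kappa},\quad r_\alpha=\frac1{|\log\varepsilon|}\quad(d=3).
\]
This proves Theorem \ref{thm2}.

\smallskip
{\bf Step 3. The case without symmetry.}
Let $m\ge d+1$, so that $\rho\to0$. By \eqref{theta}, $G\asymp G^0\ge I/(C\rho)$ as quadratic forms. Hence $A\ge I/(C\rho)$ as well, and $\hat c=A^{-1}b^*=O(\rho)$. It follows that
\[
G\hat c=b^*+(G-A)\hat c=b^*+O(\rho).
\]
If $\delta=\delta_0$, the same argument applies with $\operatorname{diag}(g_\alpha)=G+O(1)$ in place of $G$. Finally, \eqref{grad} gives $|\nabla u_1^\alpha|\le C\varepsilon^{-1}$ for $\alpha\le d$ and $|\nabla u_1^\alpha|\le C\varepsilon^{1/m-1}$ for $\alpha>d$. For $m\ge2d+1$ we thus have $\rho|\nabla u_1^\alpha|/g_\alpha\le C\varepsilon^{1-(2d+1)/m}\le C$. This proves Theorem \ref{thmm}(ii). \qed

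\section{The proof of Example \ref{ex1} and Example \ref{ex2}}\label{sec6}

This section is not used in the proofs of the theorems. We first show that the blow-up factors can be prescribed. Li and Zhang \cite{lz} use reciprocity and unique continuation in a similar way for cavities.

\begin{lemma}\label{onto}
If $D$ is a ball, then $\varphi\mapsto b^*[\varphi]$ maps $C^\infty(\partial D;\R^d)$ onto $\R^N$.
\end{lemma}

\begin{proof}
Suppose that $a\in\R^N$ is orthogonal to the range. By Proposition \ref{propA}, $\sum a_\beta z_\beta$ is bounded in $H^1$ outside each neighborhood of the origin. Let $z^0$ be a weak limit along a sequence $\varepsilon\to0$. It solves $\cL z^0=0$ in $\Omega^*$, vanishes on $\partial D$, and is rigid on each $D_i^*$, with $[z^0]=\sum a_\beta\psi_\beta$. By \eqref{goal} and Green's formula,
\[
0=a\cdot b^*[\varphi]=\int_D\cL\Phi\cdot z^0=-\int_{\partial D}\varphi\cdot\partial_\nu z^0
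\]
for every smooth $\varphi$. So the extension of $z^0$ by zero solves the Lam\'e system across $\partial D$. Solutions are analytic and $\Omega^*$ is connected, so $z^0=0$ in $\Omega^*$. Both rigid displacements then vanish, and $a=0$.
\end{proof}

By \eqref{grad}, $\nabla u_1^\alpha(0)=\varepsilon^{-1}\psi_\alpha(0)\otimes e_d+O(1)$. We use this in both examples.

\begin{proof}[Proof of Example \ref{ex1}]
Here $\delta$ is radial. If $p_\alpha+\tau\le m$, then
\[
G^0_{\alpha\alpha}-G_{\alpha\alpha}=\mu_\alpha\omega_d\int_0^R\frac{t^{p_\alpha-1+m+\tau}}{\delta\,\delta_0}\,dt\asymp\Lambda_{p_\alpha+\tau}\to\infty.
\]
The left side is $g_\alpha-A_{\alpha\alpha}+O(1)$, which gives the first assertion. For $d=m=2$ and $\tau=\gamma$, choose $\varphi$ with $b_1^*=1$ and replace it by $\frac12(\varphi-\varphi^T)$, $T=\operatorname{diag}(1,-1)$. The new data satisfy $({\rm S}_2)$, and still $b_1^*=1$ by \eqref{bT}. Then \eqref{formula} gives
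\[
\partial_2u^1(0)-\frac1{\varepsilon g_1}=\frac1{\varepsilon g_1}\Big(\frac{g_1}{A_{11}}-1\Big)+O(1)\asymp\varepsilon^{(\gamma-1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
Lemma \ref{onto} provides $\varphi$. We have $G_{12}=G_{13}=0$ and
\[
-G_{23}=(\lambda+2\mu)\int_{-R}^Rx_1\Big(\frac1{\delta_0}-\frac1\delta\Big)dx_1
=(\lambda+2\mu)\int_{-R}^R\frac{|x_1|^{m+2}}{\delta\,\delta_0}\,dx_1\asymp\Lambda_3.
\]
Since $G\asymp G^0$, also $G_{33}\asymp\Lambda_3$ and $G_{22}G_{33}-G_{23}^2\asymp\Lambda_1\Lambda_3$. By Theorem \ref{thmm}(ii),
\[
\hat c_2=\frac{G_{33}\,O(\rho)-G_{23}(1+O(\rho))}{G_{22}G_{33}-G_{23}^2}\asymp\frac1{\Lambda_1}.
\]
Hence $\partial_2u^2(0)=\hat c_2/\varepsilon+O(1)\asymp\varepsilon^{-1/m}$.
\end{proof}

\section{Appendix: the proof of Theorem \ref{gap}}

Fix $y\in\Omega_R$, and put $s=\delta(y')>0$, $n=d/2+1$, and
\[
\ell(x')=s+\theta|x'-y'|,\qquad\eta=\big(\ell^{-n}-(s+\theta R)^{-n}\big)_+,\qquad v=\eta w.
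\]
By \eqref{theta}, $\delta\le\ell$. The function $v$ vanishes on $\partial\Omega_{2R}$, and we extend it by zero. Unmarked norms and integrals are now over $\Omega_{2R}$. We have
\[
\|\eta\|^2\le\int_{\R^{d-1}}\ell^{1-2n}\,dx'=Cs^{-2},\qquad
\delta|\nabla\eta|\le n\theta\ell^{-n}\le n\theta\eta+C.
\]
With $Z=w\otimes\nabla\eta$, the second bound and \eqref{poinc} give
\begin{equation}\label{Z}
\|Z\|\le n\theta\|\nabla v\|+C\|\nabla w\|.
\end{equation}

Since $\nabla v=\eta\nabla w+Z$ and $\bC$ is symmetric,
\[
\int\bC\nabla v:\nabla v=\int\bC\nabla w:\nabla(\eta^2w)+\int\bC Z:Z.
\]
By the equation, the first term on the right equals $\int\eta\,\big(F:(\nabla v+Z)-F_0\cdot v\big)$. As $Z$ has rank at most one, $\bC Z:Z\le(\lambda+2\mu)|Z|^2$. So \eqref{korn}, \eqref{F}, and \eqref{poinc} yield
\[
\mu\|\nabla v\|^2\le M\|\eta\|\big(2\|\nabla v\|+\|Z\|\big)+(\lambda+2\mu)\|Z\|^2.
\]
The choice of $\theta$ means that $2(\lambda+2\mu)n^2\theta^2=\mu/2$. Inserting \eqref{Z} and absorbing, we get $\|\nabla v\|\le C(M/s+\|\nabla w\|)$. By \eqref{poinc} and $\ell^{-n}\le\eta+C$, the same bound holds for $\|\ell^{-n}w/\delta\|$. On $Q=Q(y')$, both $\ell$ and $\delta$ lie between $s/2$ and $2s$. Therefore
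\begin{equation}\label{local}
s^{-n}\|w\|_{L^2(Q)}\le C\big(M+s\|\nabla w\|\big).
\end{equation}

After translation and dilation by $1/s$, the set $Q$ has unit size. Its top and bottom are graphs with bounded $C^2$ norms, on which $w$ vanishes. The interior and boundary Schauder estimates for systems in divergence form \cite[Chapter 5]{gm}, scaled back, state that
\[
|\nabla w(y)|\le C\Big(s^{-n}\|w\|_{L^2(Q)}+s\|F_0\|_{L^\infty(Q)}+\|F\|_{L^\infty(Q)}+s^\gamma[F]_{\gamma;Q}\Big).
\]
Together with \eqref{F} and \eqref{local}, this proves the theorem. \qed

\end{document}
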